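\documentclass[a4paper]{amsart}
\usepackage{fullpage,amssymb,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SF}{\mathcal{Q}}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\title{Simultaneous sign changes in half-integral weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the signs of the squarefree Fourier coefficients of a
cuspidal eigenform of half-integral weight determine its weight, character
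and Hecke eigenvalues. We also give a criterion for signs to determine
linear combinations of eigenforms.
\end{abstract}
\maketitle

\section{Introduction}
Let $f\in S_{k+\frac12}(N,\chi)$ and $g\in S_{\ell+\frac12}(N,\psi)$,
where $k,\ell\ge1$, $4\mid N$, and $\chi,\psi$ are even real characters
modulo $N$. We call $f$ an \emph{eigenform} if it is non-zero, has real
Fourier coefficients $a_f(n)$, is an eigenfunction of $T_{p^2}$ for every
prime $p\nmid N$, and, when $k=1$, is orthogonal to the unary theta series.
Its eigenvalues are then those of a unique newform of weight $2k$ and trivial
character, its Shimura lift \cite{Shimura}. Two eigenforms $f$ and $g$ are
\emph{equivalent} if $(k,\chi)=(\ell,\psi)$ and they have the same lift.
Write $\SF$ for the set of squarefree positive integers coprime to $N$.

For $t\in\SF$, Waldspurger's theorem \cite{Waldspurger} expresses
$a_f(t)^2$ in terms of the central $L$-value of a quadratic twist of the
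lift. Luo and Ramakrishnan \cite{LuoRamakrishnan} proved that the twisted
central values determine the lift. The sign of $a_f(t)$ is lost in
Waldspurger's formula, and one may ask whether this complementary information
also determines the form, as the signs of Hecke eigenvalues do in integral
weight \cite{KLSW,Matomaki}.

For a single form, the study of signs was begun by Bruinier and Kohnen
\cite{BK}. Sign changes at squarefree indices were found in \cite{HKKL}, and
it is now known that there are $\gg x^{1-\varepsilon}$ of them up to $x$
\cite{LR,DS}. For two forms, Kumar \cite{Kumar} and Amri \cite{Amri}
compared the signs at indices $tp^{2\nu}$ with $t$ fixed, where the Shimura
correspondence reduces the problem to integral weight. There is no such
reduction as $t$ varies, and to our knowledge it has not been shown that
$a_f(t)a_g(t)$ must change sign on $\SF$. We prove that it does, unless it
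vanishes identically:

\begin{theorem}\label{thm:main}
For inequivalent eigenforms $f$ and $g$, each of the following statements
implies the other:
\begin{enumerate}
\item $a_f(t)a_g(t)\ne0$ for at least one $t\in\SF$;
\item for both choices of sign, every $\varepsilon>0$ and all sufficiently
large $x$,
\[
\#\{t\in\SF:t\le x,\ \pm a_f(t)a_g(t)>0\}
\gg_{f,g,\varepsilon}x^{\frac14-\varepsilon}.
\]
\end{enumerate}
\end{theorem}

This answers the question above. We use the convention $\sgn0=0$.

\begin{corollary}\label{cor:determine}
Let $f$ and $g$ be eigenforms, with $a_f$ not identically zero on $\SF$.
Suppose that for some $\delta>0$ we have $\sgn a_f(t)=\sgn a_g(t)$ for all
but $O(x^{\frac14-\delta})$ of the $t\in\SF$ up to $x$. Then $f$ and $g$ are
equivalent. If moreover $N/4$ is odd and squarefree, and $f$ and $g$ are
newforms of trivial character in Kohnen's plus space, then $g$ is a positive
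multiple of $f$.
\end{corollary}

If all indices are allowed then we can also treat forms that are not
eigenforms, as Booker \cite{Booker} did in integral weight. Write
$c_f(n)=a_f(n)n^{\frac14-\frac{k}2}$ for the normalized coefficients.

\begin{theorem}\label{thm:linear}
Let $f_1,\ldots,f_d$ be eigenforms of level $N$ whose Shimura lifts are
without CM and pairwise twist inequivalent. For $u\in\R^d$ put
$c_u(n)=\sum_iu_ic_{f_i}(n)$. Each of the following statements implies the
other:
\begin{enumerate}
\item for every $i\ne j$ there is an $n\in\N$ with
$a_{f_i}(n)a_{f_j}(n)\ne0$;
\item for all linearly independent $u,v\in\R^d$, the pair $(c_u(n),c_v(n))$
lies in each of the four open quadrants for infinitely many $n$.
\end{enumerate}
\end{theorem}

It was shown recently in \cite[Theorem~1]{Central} that the central
$L$-value of a cuspidal Hecke eigenform of level $1$ and weight divisible by
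$4$ is never zero. With this input, the non-vanishing conditions in both
theorems can be verified for half of the weights in level $4$.

\begin{corollary}\label{cor:level4}
Let $k$ and $\ell$ be even, and let $f\in S_{k+\frac12}^+(4)$ and
$g\in S_{\ell+\frac12}^+(4)$ be non-zero, non-proportional forms in the plus
space with real coefficients. Then $a_f(n)a_g(n)$ takes each sign infinitely
often. If $f$ and $g$ are eigenforms then statement \textup{(2)} of
Theorem~\ref{thm:main} holds.
\end{corollary}

\begin{remarks}\
\begin{enumerate}
\item For general $N$, equivalence cannot be improved to proportionality in
Corollary~\ref{cor:determine}. If $\omega$ is a quadratic character modulo
$N$, then $\sum_n(2+\omega(n))a_f(n)e(nz)$ is an eigenform of level $N^3$
with the same signs as $f$.
\item Unary theta series have to be excluded from Theorem~\ref{thm:main},
since such a series has at most one non-zero coefficient of squarefree index.
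\item Condition (1) of Theorem~\ref{thm:main} can fail for local reasons, for
example when $f$ and $g$ lie in plus spaces with $k\not\equiv\ell\pmod2$. It
amounts to the simultaneous non-vanishing of two twisted central values,
which we do not address here; see \cite[Theorem~1.5]{Wang} for further
infinite families of forms with a common non-vanishing twist. For lifts of
level $1$, Munshi \cite{Munshi} proved that one such twist yields infinitely
many. Among our results, only Corollary~\ref{cor:level4} depends on
\cite{Central}.
\item We do not expect the exponent $\frac14$ to be sharp. Presumably each
sign occurs for a positive proportion of $t$.
\end{enumerate}
\end{remarks}

The usual way to detect sign changes is to compare an upper bound for
$\sum_{t\le x}c_f(t)c_g(t)$ with a lower bound for
$\sum_{t\le x}|c_f(t)c_g(t)|$. The second sum is a mixed moment of two
families of central values, and we have no lower bound for it near the
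expected size $x^{1+o(1)}$. What we can obtain, from the functional equation
of the Rankin--Selberg convolution of $f$ and $g$, is the exponent
$\frac58$; see Lemma~\ref{lem:mass}. The point of the proof is that any
exponent greater than $\frac12$ suffices. The Hecke relations bound the terms
removed by the squarefree sieve in terms of the same unknown moment at
smaller scales. At a scale where the moment attains a suitable record, the
tail of the sieve is therefore small compared to the moment itself, whatever
its size may be.

Theorem~\ref{thm:linear} is proved within a single square class. There we
use the technique of \cite[\S3]{Booker}, in which each eigenform is assigned
its own prime, so that only pairwise independence of Frobenius angles is
needed.

\section{Eigenforms}
Write $\lambda_f(n)n^{k-\frac12}$ for the coefficients of the Shimura lift
of an eigenform $f$. The formula for $T_{p^2}$ in
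\cite[Theorem~1.7]{Shimura} shows that if $(m,N)=1$ and $p^2\nmid n$ for
every prime $p\mid m$, then
\begin{equation}\label{eq:hecke}
c_f(nm^2)=c_f(n)\prod_{p^j\|m}\left(\lambda_f(p^j)
-\frac{\chi(p)}{\sqrt{p}}\left(\frac{(-1)^kn}{p}\right)
\lambda_f(p^{j-1})\right).
\end{equation}

In Theorem~\ref{thm:main} only the implication from (1) to (2) needs proof.
So let $f$ and $g$ be inequivalent eigenforms satisfying (1), and assume by
symmetry that $k\ge\ell$. Implied constants may depend on $f$, $g$ and
$\varepsilon$. Put $b(n)=c_f(n)c_g(n)$ if $(n,N)=1$, and $b(n)=0$
otherwise. The mean square bound for coefficients of cusp forms gives
$\sum_{n\le x}|b(n)|\ll x$. Set
\[
w=k-\ell,\quad h=\frac{k+\ell+1}2,\quad \xi=\chi\psi\chi_{-4}^w,\quad
\gamma(s)=(2\pi)^{-2s}\Gamma\bigl(s+\tfrac{w}2\bigr)\Gamma(s+h-1),
\]
and for $\re s>1$ define
\[
D_r(s)=\sum_{r^2\mid n}\frac{b(n)}{n^s},\qquad
R(s)=L(2s,\xi)D_1(s)=\sum_{n=1}^\infty\frac{\rho(n)}{n^s}.
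\]
By hypothesis $R$ is not identically zero. Both $b$ and $\rho$ are supported
on integers coprime to $N$, and \eqref{eq:hecke} and Deligne's bound give
\begin{equation}\label{eq:relative}
|b(tm^2)|+|\rho(tm^2)|\ll m^\varepsilon|b(t)|
\quad\text{for }t\in\SF,\ m\in\N.
\end{equation}

\begin{lemma}\label{lem:RS}\
\begin{enumerate}
\item For each fixed $r$ coprime to $N$, $D_r(s)$ continues holomorphically
to $\re s>\frac12$, and is $O(e^{4|\im s|})$ in every closed vertical strip
in that half-plane.
\item There is a $q>0$ such that
\[
R^*(s)\coloneqq q^{-s}\frac{\gamma(1-s)}{\gamma(s)}R(1-s)
\]
continues to an entire function that is $O(e^{4|\im s|})$ in vertical
strips. For $\re s>1$ it is given by a non-zero, absolutely convergent
Dirichlet series $\sum_{n\ge1}\rho^*(n)n^{-s}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M=N^3r^4$. By \cite[Propositions~1.3 and~1.5]{Shimura},
\[
f_r\coloneqq\sum_{\substack{(n,N)=1\\r^2\mid n}}a_f(n)e(nz)
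=\sum_{a\mid N}\mu(a)f|U_{ar^2}|V_{ar^2}
\]
lies in $S_{k+\frac12}(M,\chi)$. For $p\nmid M$ the conditions on $n$ are
unaffected by multiplication by $p^2$, so $T_{p^2}$ acts on $f_r$ by the
same scalar as on $f$. The function $\Phi(z)=y^hf_r(z)\overline{g(z)}$ decays
exponentially at all cusps, and
\[
\Phi\!\left(\frac{az+b}{cz+d}\right)
=\xi(d)\left(\frac{cz+d}{|cz+d|}\right)^w\Phi(z)
\quad\text{for }\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma_0(M).
\]

For $\varphi:(\Z/M\Z)^2\to\C$ and $\re s>1$, consider
\[
E(z,s;\varphi)=\pi^{-s}\Gamma\bigl(s+\tfrac{w}2\bigr)
\sum_{(c,d)\ne(0,0)}\varphi(c,d)\left(\frac{cz+d}{|cz+d|}\right)^w
\frac{y^s}{|cz+d|^{2s}}.
\]
This is the Mellin transform of a binary theta series, and Poisson summation
gives its standard properties. It continues meromorphically and satisfies
\begin{equation}\label{eq:Efe}
E(z,1-s;\varphi)=M^{2s-1}E(z,s;\varphi^*),
\end{equation}
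where $\varphi^*$ is a suitably normalized finite Fourier transform of
$\varphi$. It is entire if $w>0$. If $w=0$ it has at most simple poles at
$s=0$ and $s=1$, with residues that are independent of $z$ and proportional
to $\varphi(0,0)$ and $\sum_{c,d}\varphi(c,d)$, respectively. After
subtracting the polar parts, it grows at most polynomially in $z$ at the
cusps, uniformly for $s$ in any vertical strip. Put
\[
I(s;\varphi)=\int_{\Gamma(M)\backslash\HH}\Phi(z)E(z,s;\varphi)
\frac{dx\,dy}{y^2}.
\]

Let $\xi_M$ be the character modulo $M$ induced by $\xi$, and let
$\varphi_0(c,d)=\xi_M(d)$ if $M\mid c$, and $\varphi_0(c,d)=0$ otherwise.
Unfolding gives
\begin{equation}\label{eq:unfold}
I(s;\varphi_0)=C\gamma(s)L(2s,\xi_M)D_r(s)
\end{equation}
for a constant $C>0$. Since $\varphi_0(0,0)=0$, the only possible pole is at
$s=1$, and it can occur only if $w=0$ and $\xi$ is principal, that is, if
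$(k,\chi)=(\ell,\psi)$. In that case the residue is a multiple of the
Petersson product $\langle f_r,g\rangle$. The lifts of $f$ and $g$ are then
distinct, so by strong multiplicity one their eigenvalues differ at some
$p\nmid M$. As $T_{p^2}$ is self-adjoint, $\langle f_r,g\rangle=0$. Thus
$I(s;\varphi_0)$ is always entire and bounded in vertical strips. Statement
(1) now follows from \eqref{eq:unfold}, Stirling's formula and the Euler
product for $L(2s,\xi_M)$.

For (2), take $r=1$. The continuation and growth of $R^*$ are immediate from
\eqref{eq:unfold}, for any $q>0$. To unfold $I(s;\varphi_0^*)$ for
$\re s>1$, write each non-zero pair as $m(c,d)$ with $m\ge1$ and $(c,d)$
primitive, and sort the primitive pairs into their finitely many
$\Gamma(M)$-orbits. If $\alpha\in\SL_2(\Z)$ satisfies $(c,d)\alpha=(0,1)$,
then the orbit of $(c,d)$ contributes
\[
\pi^{-s}\Gamma\bigl(s+\tfrac{w}2\bigr)
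\sum_{m=1}^\infty\frac{\varphi_0^*(mc,md)}{m^{2s}}
\int_0^\infty\!\!\int_0^M(f_1|\alpha)(z)\overline{(g|\alpha)(z)}\,
y^{s+h-2}\,dx\,dy.
\]
Here $f_1|\alpha$ and $g|\alpha$ are cusp forms with expansions in
$e(nz/M)$. Hence this contribution is $\gamma(s)M^s$ times an ordinary
Dirichlet series, which converges absolutely for $\re s>1$ by the mean
square bound. Combining this with \eqref{eq:Efe} and \eqref{eq:unfold} gives
the required expansion of $R^*$, with $q=M^3$. It is non-zero because $R$ is.
\end{proof}

The next lemma says that a Dirichlet series with a functional equation of
degree $4$ cannot have very small coefficients. The method is classical; see
\cite{Raghunathan} for an $\Omega$-result of this kind in every degree. We
include a proof since we need a bound that holds for all large $x$.

\begin{lemma}\label{lem:mass}
For every $\varepsilon>0$ and all sufficiently large $x$,
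$\sum_{n\le x}|\rho(n)|\gg x^{\frac58-\varepsilon}$.
\end{lemma}
\begin{proof}
We may assume that $\varepsilon$ is small. Fix $m$ with $\rho^*(m)\ne0$. For
large $T$, put $H=T^{1-\varepsilon}$ and $G(s)=\exp((s-iT)^2/H^2)$, and let
\[
J=\int_{\re s=2}R^*(s)m^sG(s)\,ds.
\]
Integrating term by term, we find as $T\to\infty$ that
\begin{equation}\label{eq:Jlower}
J=i\sqrt{\pi}H\sum_{n=1}^\infty\rho^*(n)\Bigl(\frac{m}{n}\Bigr)^{iT}
\exp\Bigl(-\frac{H^2}4\log^2\frac{m}{n}\Bigr)
=\bigl(i\sqrt{\pi}\rho^*(m)+o(1)\bigr)H.
\end{equation}
By Lemma~\ref{lem:RS}(2) we may also move the contour to $\re s=-1$ and
expand $R(1-s)$ there. This gives
\[
J=\sum_{n=1}^\infty\rho(n)K(n),\quad\text{where}\quad
K(n)=\frac1n\int_{\re s=-1}\Bigl(\frac{mn}{q}\Bigr)^s
\frac{\gamma(1-s)}{\gamma(s)}G(s)\,ds.
\]

The last integrand is holomorphic for $\re s<1$, so we may integrate instead
along $s=1-B+iu$, for any fixed $B>0$. On this line the gamma quotient is
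polynomially bounded, and for $u\ge1$ Stirling's formula gives
\[
\frac{\gamma(1-s)}{\gamma(s)}
=C_Bu^{4B-2}\exp\Bigl(-4iu\log\frac{u}{2\pi e}\Bigr)
\bigl(1+O_B(u^{-1})\bigr).
\]
The range $u\notin[T/2,2T]$ and the error term together contribute
$O_B(n^{-B}T^{4B-2})$ to $K(n)$. In what remains, the phase
$u\log\frac{mn}{q}-4u\log\frac{u}{2\pi e}$ has second derivative $-4/u$,
while the amplitude $u^{4B-2}G(s)$ has supremum and total variation
$O_B(T^{4B-2})$. The second derivative test \cite[Lemma~4.4]{Titchmarsh} and
integration by parts therefore give
\[
K(n)\ll_BT^{-\frac32}(T^4/n)^B.
\]

Choose $T$ so that $x=T^{4+4\varepsilon}$. Since $\sum|\rho(n)|n^{-2}$
converges, the terms with $n>x$ contribute $O_B(x^2T^{-4\varepsilon B})$ to
$J$, which is $O(1)$ for a large enough $B$. For $n\le x$ we take
$B=\varepsilon$. Comparing with \eqref{eq:Jlower}, we get
$\sum_{n\le x}|\rho(n)|\gg T^{\frac52-5\varepsilon}$, and the lemma follows
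on adjusting $\varepsilon$.
\end{proof}

Now fix $\varepsilon\in(0,\frac1{16})$, and for $u,y>0$ put
\[
W(u)=e^{-\log^2u},\qquad S(y)=\sum_{t\in\SF}|b(t)|W(t/y).
\]
Note that $W(u)\ll_Bu^{-B}$ for every $B>0$.

\begin{proposition}\label{prop:scale}
For all large $x$ there is a $y=y(x)\le x$ such that, as $x\to\infty$, we
have $y\to\infty$,
\[
S(y)\gg x^{\frac18-2\varepsilon}y^{\frac12+\varepsilon}
\quad\text{and}\quad
\sum_{t\in\SF}b(t)W(t/y)=o(S(y)).
\]
\end{proposition}
\begin{proof}
The function $S(y)/y^{\frac12+\varepsilon}$ is continuous, and tends to $0$
with $y$ since $S(y)\ll y^2$. Let $A$ be its maximum on $(0,x]$, and let $y$
be a point where the maximum is attained. Thus
\begin{equation}\label{eq:record}
S(z)\le Az^{\frac12+\varepsilon}=S(y)(z/y)^{\frac12+\varepsilon}
\quad\text{for }0<z\le x.
\end{equation}
Since $W\ge e^{-1}$ on $[e^{-1},1]$, for $z\le x$ we have
\[
\sum_{\substack{t\in\SF\\t\le z}}|b(t)|
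\le e\sum_{j=0}^\infty S(ze^{-j})\ll Az^{\frac12+\varepsilon}.
\]
Hence, by \eqref{eq:relative},
\[
\sum_{n\le x}|\rho(n)|
\ll\sum_{m=1}^\infty m^\varepsilon A\Bigl(\frac{x}{m^2}\Bigr)^{\frac12+\varepsilon}
\ll Ax^{\frac12+\varepsilon}.
\]
Lemma~\ref{lem:mass} now gives $A\gg x^{\frac18-2\varepsilon}$, which is the
lower bound for $S(y)$. In particular $A\to\infty$, and this forces
$y\to\infty$.

For the signed sum, we sieve out squares:
\begin{equation}\label{eq:sieve}
\frac1{S(y)}\sum_{t\in\SF}b(t)W(t/y)=\sum_{(r,N)=1}\mu(r)\Sigma_r,
\quad\text{where}\quad
\Sigma_r=\frac1{S(y)}\sum_{r^2\mid n}b(n)W(n/y).
\end{equation}
If $r$ and $t$ are squarefree, then $r^2\mid tm^2$ if and only if $r\mid m$.
So for squarefree $r$, \eqref{eq:relative} and \eqref{eq:record} give
\[
\Sigma_r\ll\sum_{r\mid m}m^\varepsilon\frac{S(y/m^2)}{S(y)}
\le\sum_{r\mid m}m^{-1-\varepsilon}\ll r^{-1-\varepsilon},
\]
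uniformly in $x$. On the other hand, the Mellin transform of $W$ is
$\sqrt{\pi}e^{s^2/4}$. For fixed $r$, Lemma~\ref{lem:RS}(1) therefore gives
\[
\sum_{r^2\mid n}b(n)W(n/y)
=\frac1{2i\sqrt{\pi}}\int_{\re s=\frac{1+\varepsilon}2}
D_r(s)e^{s^2/4}y^s\,ds\ll_ry^{\frac{1+\varepsilon}2}.
\]
Thus each $\Sigma_r$ tends to $0$ as $x\to\infty$, and by dominated
convergence so does \eqref{eq:sieve}.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. Waldspurger's theorem
and Heath-Brown's quadratic large sieve \cite{HB} imply the fourth moment
bound
\[
\sum_{\substack{t\in\SF\\t\le z}}c_f(t)^4\ll_\eta z^{1+\eta}
\quad\text{for every }\eta>0,
\]
and likewise for $g$; see \cite[Lemma~3.1]{DS} for the statement in
arbitrary level. Let $y$ be as in Proposition~\ref{prop:scale}, and put
\[
\SF^\pm=\{t\in\SF:t\le y^{1+\varepsilon},\ \pm b(t)>0\}.
\]
By the proposition, the terms of each sign make up $\frac12+o(1)$ of $S(y)$.
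Those with $t>y^{1+\varepsilon}$ contribute $O(1)$, by the decay of $W$.
Hence, for large $x$,
\[
x^{\frac14-4\varepsilon}y^{1+2\varepsilon}\ll S(y)^2
\ll\Biggl(\sum_{t\in\SF^\pm}|b(t)|\Biggr)^2
\le\#\SF^\pm\sum_{t\in\SF^\pm}\bigl(c_f(t)^4+c_g(t)^4\bigr)
\ll\#\SF^\pm\cdot y^{1+2\varepsilon}.
\]
So $\#\SF^\pm\gg x^{\frac14-4\varepsilon}$. The elements of $\SF^\pm$ are at
most $x^{1+\varepsilon}$, and $\varepsilon$ may be taken arbitrarily small,
so this proves (2).

In the setting of Corollary~\ref{cor:determine}, there are
$\gg x^{1-\varepsilon}$ values of $t\in\SF$ up to $x$ with $a_f(t)\ne0$, by
\cite[Theorem~1.2]{DS}. The signs of $a_f(t)$ and $a_g(t)$ agree at one of
these, so condition (1) of Theorem~\ref{thm:main} holds, while (2) fails for
the minus sign. Therefore $f$ and $g$ are equivalent. For newforms in the
plus space, Kohnen's multiplicity one theorem \cite{Kohnen82} makes $g$ a
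multiple of $f$, and the agreement of signs makes the multiple positive.

\section{Linear combinations of eigenforms}
Let $f_1,\ldots,f_d$ be as in Theorem~\ref{thm:linear}, of weights
$k_i+\frac12$. Both statements of the theorem are empty if $d=1$, so suppose
that $d\ge2$. For $p\nmid N$ write $\lambda_{f_i}(p)=2\cos(2\pi\theta_i(p))$
with $\theta_i(p)\in[0,\frac12]$. By \cite[Theorem~1.1]{Wong}, for $i\ne j$
the pairs $(\theta_i(p),\theta_j(p))$ are equidistributed with respect to the
product of two Sato--Tate measures. The following lemma extends
\cite[Lemma~3.1]{Booker} to lifts of differing weights and levels, and is
proved in the same way, by using valuations to bound a relation.

\begin{lemma}\label{lem:angles}
There is a set $P$ of primes $p\nmid N$, of density $1$, such that no
relation $a\theta_i(p)+b\theta_j(p)\in\Z$ holds with $p\in P$, $i\ne j$ and
$(a,b)\in\Z^2\setminus\{(0,0)\}$.
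\end{lemma}
\begin{proof}
Fix $i\ne j$, and let $K$ be a number field containing the coefficients of
both lifts. For a prime $p\nmid N$, put
\[
\alpha_i=p^{k_i-\frac12}e(\theta_i(p)),\qquad
\beta_i=\alpha_i^2/p^{2k_i-1}=e(2\theta_i(p)),
\]
and similarly for $j$. Then $\alpha_i$ is an algebraic integer dividing
$p^{2k_i-1}$, and $L=K(\alpha_i,\alpha_j)$ has degree at most $4[K:\Q]$.
Hence the integers $v(\beta_i)$ and $v(\beta_j)$ are bounded independently of
$p$, as $v$ runs over the normalized discrete valuations of $L$. Moreover,
there is an $n_0\in\N$, independent of $p$, such that every root of unity in
$L$ has order dividing $n_0$.

Suppose that $\beta_i^a\beta_j^b=1$ with $(a,b)\ne(0,0)$. We claim that the
same holds for a non-zero pair of bounded size. If $\beta_i$ is a root of
unity, we can take $(n_0,0)$. Otherwise $v(\beta_i)\ne0$ for some $v$, by
Kronecker's theorem, since Deligne's bound puts all conjugates of $\beta_i$
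on the unit circle. As $av(\beta_i)+bv(\beta_j)=0$, the pair $(a,b)$ is a
non-zero rational multiple of $(a',b')=(v(\beta_j),-v(\beta_i))$. So
$\beta_i^{a'}\beta_j^{b'}$ is a root of unity, and we can take
$(n_0a',n_0b')$.

Thus any relation places $(\theta_i(p),\theta_j(p))$ on a fixed finite union
of line segments. By equidistribution, the primes for which this happens have
density $0$.
\end{proof}

Fix $n\in\N$. For $m$ coprime to $Nn$, let $\Pi(m)\in\R^d$ be the vector
whose $i$th coordinate is the product in \eqref{eq:hecke} for $f=f_i$. Thus
$c_{f_i}(nm^2)=c_{f_i}(n)\Pi_i(m)$, and each $\Pi_i$ is multiplicative.

\begin{proposition}\label{prop:cone}
Every non-empty open cone in $\R^d$ contains $\Pi(m)$ for infinitely many
$m$.
\end{proposition}
\begin{proof}
Let $p\in P$ with $p\nmid n$, and write $\theta_i=\theta_i(p)$. For suitable
$\eta_i\in\{\pm1\}$ and all $j\ge1$ we have
\[
\Pi_i(p^j)
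=\frac{\im\bigl(e(j\theta_i)(e(\theta_i)-\eta_ip^{-\frac12})\bigr)}
{\sin(2\pi\theta_i)}
=A_i\sin\bigl(2\pi(j\theta_i+\phi_i)\bigr),
\]
where $A_i>0$ and $\phi_i\in\R$ do not depend on $j$. The limit points of
the sequence $(j\theta_1,\ldots,j\theta_d)$ form a closed subgroup of
$(\R/\Z)^d$, whose identity component is the image of a subspace
$U\subseteq\R^d$. By Lemma~\ref{lem:angles} and Kronecker's approximation
theorem, $U$ projects onto $\R^2$ in every pair of coordinates.

Let $\nu\in\{1,\ldots,d\}$. On the affine space $\{x\in U:x_\nu=-\phi_\nu\}$,
each coordinate $x_i$ with $i\ne\nu$ is non-constant. So this space contains
a point $x$ with $x_i+\phi_i\notin\frac12\Z$ for all $i\ne\nu$. Choose also
$x'\in U$ with $x'_\nu=1$, and define
\[
Y_i(\tau)=A_i\sin\bigl(2\pi(x_i+\tau x_i'+\phi_i)\bigr)
\quad\text{for }\tau\in\R.
\]
Every vector $Y(\tau)$ is a limit point of the sequence $\Pi(p^j)$. Moreover,
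$Y_\nu(\tau)=A_\nu\sin(2\pi\tau)$, and $Y_i(0)\ne0$ for $i\ne\nu$.

Carry this out for each $\nu$, with distinct primes $p_1,\ldots,p_d$, to
obtain curves $Y^{(1)},\ldots,Y^{(d)}$. For $\tau\in\R^d$ and $\delta>0$,
multiplicativity shows that the vector with coordinates
\[
\prod_{\nu=1}^dY_i^{(\nu)}(\delta\tau_\nu)
=\delta C_i\tau_i+O_\tau(\delta^2)
\]
is a limit point of $\Pi(m)$ as $m\to\infty$. Here the constants $C_i$ are
non-zero and independent of $\tau$. We choose $\tau$ so that $(C_i\tau_i)_i$
lies in the given cone. For small $\delta$ the limit point lies in the cone
too, and the cone is open, so the proposition follows.
\end{proof}

We turn to Theorem~\ref{thm:linear}. Taking $u$ and $v$ to be standard basis
vectors shows that (2) implies (1). Conversely, assume (1), and let $u$ and
$v$ be linearly independent. Choose $i\ne j$ with $u_iv_j\ne u_jv_i$, and
then $n$ with $c_{f_i}(n)c_{f_j}(n)\ne0$. The linear map $\R^d\to\R^2$ given
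by
\[
x\longmapsto\Biggl(\sum_{\nu=1}^du_\nu c_{f_\nu}(n)x_\nu,\
\sum_{\nu=1}^dv_\nu c_{f_\nu}(n)x_\nu\Biggr)
\]
has a non-zero $2\times2$ minor, so it is surjective. It sends $\Pi(m)$ to
$(c_u(nm^2),c_v(nm^2))$. The preimage of an open quadrant is a non-empty open
cone, and so (2) follows from Proposition~\ref{prop:cone}.

It remains to deduce Corollary~\ref{cor:level4}. By \cite{Kohnen80}, the
space $S_{k+\frac12}^+(4)$ has a basis of eigenforms whose lifts run once
through the normalized cuspidal eigenforms of level $1$ and weight $2k$.
Forms of level $1$ do not have CM, and distinct ones are twist inequivalent.
When $k$ is even, the formula of Kohnen and Zagier \cite{KZ} shows that the
square of the first coefficient of each basis element is a non-zero multiple
of the central $L$-value of its lift. By \cite[Theorem~1]{Central}, that
coefficient is therefore non-zero.

Let $f_1,\ldots,f_d$ be the union of these bases for $k$ and $\ell$. Then
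condition (1) of Theorem~\ref{thm:linear} holds with $n=1$. We have $c_f=c_u$
and $c_g=c_v$ for linearly independent $u$ and $v$, which gives the first
assertion. If $f$ and $g$ are eigenforms, then they are multiples of distinct
basis elements. They are thus inequivalent, and condition (1) of
Theorem~\ref{thm:main} holds with $t=1$.

\end{document}
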